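\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hh}{\mathcal H^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Su}{\mathcal S}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Shape and Anchoring of Nematic Droplets in Ericksen's Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shape of a nematic droplet results from a competition between elasticity and a surface energy that depends on the director. This surface energy is usually postulated. We derive it from Ericksen's bulk theory, for droplets whose size is comparable to the ratio of the Frank constants to the surface tension. For every positive definite choice of the material constants, we prove that the Ericksen energy $\Gamma$-converges to a free boundary problem and that minimizing configurations converge to optimal droplets. The anchoring energy is given by a cell problem, which we solve in closed form on an explicit range of constants. There we find the exact thresholds for homeotropic and planar anchoring. Between them the anchoring is oblique, and every tilt angle occurs. Large droplets become round, with strong anchoring at the preferred angle. Small droplets converge to Wulff shapes, which can have sharp edges.
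\end{abstract}

\section{Introduction and statement of results}

\subsection{Droplets and the isotropic-nematic interface}

A nematic droplet in its own isotropic phase is often far from round. Its boundary prefers a certain angle with the director, and the director resists the distortion that this angle imposes. The classical theory describes the outcome by minimizing
\begin{equation}\label{phen}
\int_\Omega K(n;\nabla n)\,dx+\int_{\partial\Omega}\gamma(n,\nu)\,d\Hh
\end{equation}
over regions $\Omega$ of given volume and unit vector fields $n$. Here $K$ is the Oseen-Frank density and $\gamma$ is a phenomenological anchoring energy. For this problem and its strong anchoring versions, see Virga \cite{V}, Lin-Poon \cite{LP}, Prinsen-van der Schoot \cite{PS}, Geng-Lin \cite{GL}, Li-Wang \cite{LiW} and Giacomini-Paparini \cite{GP}. Since the two phases are the same material, $\gamma$ should be determined by the bulk constants. The question goes back to de Gennes \cite{dG}.

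Lin and Wang \cite{LW} took up this question in Ericksen's model \cite{E}, for droplets much larger than the ratio of the Frank constants to the surface tension. Such droplets are round in the limit. Under three sets of conditions on the coefficients, the director satisfies a planar, homeotropic or free boundary condition. Lin-Wang-Zhang \cite{LWZ} recently derived homeotropic anchoring from the Landau-de Gennes model with a negative anisotropic constant. In these regimes surface tension dominates elasticity, so the competition in \eqref{phen} is absent. Oblique anchoring, which is what is measured in common materials \cite{FP}, does not appear either. Golovaty-Novack-Sternberg-Venkatraman \cite{GNSV} obtained nonround interfaces from a two-dimensional model with disparate constants, whose $\Gamma$-limit they identified in part conjecturally. There are also sharp interface limits for models with an auxiliary phase field, in which the anchoring is prescribed by a penalty term; see \cite{GWZ} and its references.

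In this paper we derive \eqref{phen} itself from Ericksen's model in three dimensions, and we compute $\gamma$. The main point is that the director cannot be treated as constant across the interface. It turns by a vanishing angle, but it does so in a layer so thin that the surface tension changes at leading order. This effect produces both oblique anchoring and sharp edges. In one dimension it is known to physicists as a subsurface deformation; see for instance \cite{SABZ}.

\subsection{Descriptions of main theorems}

Let $s\in(-\frac12,1)$ be the degree of orientation and $n\in\Sp$ the director. We write $(\nabla n)_{ij}=\partial_jn_i$. For matrices $G$ with $G^Tn=0$, let $K(n;G)$ be the quadratic form given by
\[
K(n;\nabla n)=k_1(\dv n)^2+k_2(n\cdot\curl n)^2+k_3|n\wedge\curl n|^2+k_{24}\big(\tr(\nabla n)^2-(\dv n)^2\big).
\]
Ericksen's elastic density is $Q(n;\nabla s,s\nabla n)$, where
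\begin{equation}\label{Q}
Q(n;p,G)=K(n;G)+\beta_1(p\cdot n)^2+\beta_2|p\wedge n|^2+L_3(p\cdot n)\tr G+L_4\,p\cdot Gn .
\end{equation}
In the notation of \cite{LW}, our $k_i$, $k_{24}$ and $\beta_i$ are $k_i+\alpha$, $k_2+k_4+\alpha$ and $\beta+L_i$. We assume throughout that $Q$ is positive definite, that is,
\begin{equation}\label{pos}
k_3>0,\quad 0<k_{24}<2\min(k_1,k_2),\quad L_3^2<2(2k_1-k_{24})\beta_1,\quad L_4^2<4k_3\beta_2 .
\end{equation}
The potential $W\in C^2((-\frac12,1))$ is nonnegative and vanishes exactly at $0$ and at some $s_+\in(0,1)$, with $W''>0$ at both points. It is nonincreasing on $(-\frac12,0)$ and nondecreasing on $(s_+,1)$. We set $c_W=2\int_0^{s_+}\sqrt W$.

Consider a droplet of radius $R$ in a material where the Frank constants, the $\beta_i$ and the potential have sizes $k$, $\beta$ and $A$. The interface has relative width $\ve=\sqrt{\beta/A}/R$. The elastic energy $kR$ is comparable to the surface energy $\sqrt{\beta A}R^2$ precisely when $\beta/k\sim\ve$. Positivity then forces $L_3/k$ and $L_4/k$ to be $O(\sqrt\ve)$. So the scaling in which a sharp interface competes with elasticity is necessarily
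\begin{equation}\label{Eeps}
E_\ve(s,n)=\int_{\R^3}\Big(Q\big(n;\sqrt\ve\,\nabla s,s\nabla n\big)+\frac1\ve W(s)\Big)\,dx .
\end{equation}

By a \emph{pair} in an open set $U$ we mean $(s,w)$, where $s\in H^1(U)$ takes values in $(-\frac12,1)$ and $w$ is a bounded measurable vector field with $sw\in H^1(U)$. We put $s\nabla w=\nabla(sw)-w\otimes\nabla s$. The energy $E_\ve$ is defined on pairs $(s,n)$ in $\R^3$ with $|n|=1$. The volume of such a pair is $s_+^{-2}\int s^2$.

Let $\chi(t)=\min(t^+,1)$. For $m,\nu\in\Sp$ we define the \emph{anchoring energy}
\begin{equation}\label{cell}
\gamma(m,\nu)=\inf\frac1{T^2}\int_D\big(Q(m;\nabla s,s\nabla w)+W(s)\big)\,dx .
\end{equation}
The infimum is over all cubes $D$ of side $T>2$, centered at $0$ and with a face orthogonal to $\nu$, and all pairs $(s,w)$ in $D$ such that
\[
w\cdot m=0\ \text{ in }D,\qquad (s,w)=\big(s_+\chi(-x\cdot\nu),0\big)\ \text{ near }\partial D .
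\]
We also set $\gamma(0,\nu)=0$.

A limiting droplet is a map $u=n1_\Omega$ in the class
\[
\U=\big\{u\in SBV(\R^3,\R^3):\ |u|\in\{0,1\}\text{ a.e.},\ \nabla u\in L^2,\ \Hh(J_u)<\infty\big\},
\]
where $\Omega=\{|u|=1\}$. Its volume is $|\Omega|$ and its energy is $E_0=\F+\Su$, with
\[
\F(u)=s_+^2\int_\Omega K(u;\nabla u)\,dx,\qquad
\Su(u)=\int_{J_u}\big(\gamma(u^+,\nu_u)+\gamma(u^-,\nu_u)\big)\,d\Hh .
\]
On $\partial^*\Omega$ one trace vanishes and we recover \eqref{phen}. The rest of $J_u$ consists of isotropic walls inside the droplet, and each side of a wall pays its own anchoring energy. We write $(s_\ve,n_\ve)\to u$ if $s_\ve\to s_+|u|$ and $s_\ve n_\ve\to s_+u$ in $L^2(\R^3)$. We add the word \emph{locally} for convergence in $L^2_{\rm loc}$.

\begin{theorem}\label{T1}
Assume \eqref{pos}, and let $\ve\to0$ along any sequence.
\begin{itemize}
\item[(i)] If $(s_\ve,n_\ve)$ have bounded energy and volume, then a subsequence converges locally to some $u\in\U$. Along it, $E_0(u)\le\liminf E_\ve(s_\ve,n_\ve)$. The same inequality holds with both energies restricted to any open set.
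\item[(ii)] For every nonzero $u\in\U$ there are pairs $(s_\ve,n_\ve)\to u$, of the same volume as $u$, with $E_\ve(s_\ve,n_\ve)\to E_0(u)$.
\end{itemize}
\end{theorem}

Next we compute $\gamma$. It depends only on the angle $\theta\in[0,\frac\pi2]$ with $\cos\theta=|m\cdot\nu|$, and we also write it as $\gamma(\theta)$. Put $L=|L_3+L_4|$. For $\kappa\ge k_1-\frac12k_{24}$, let
\[
\alpha_\parallel(a)=\beta_1-\frac{(L-a)^2}{4\kappa},\qquad \alpha_\perp(a)=\beta_2-\frac{a^2}{4k_3},\qquad
a_0=\big(L-2\sqrt{\kappa\beta_1}\big)^+,\quad a_1=\min\big(L,2\sqrt{k_3\beta_2}\big).
\]
By \eqref{pos}, $a_0\le a_1$, and both coefficients are nonnegative on $[a_0,a_1]$. Define
\begin{equation}\label{Gamma}
\Gamma_\kappa(\theta)=c_W\max_{a_0\le a\le a_1}\big(\alpha_\parallel(a)\cos^2\theta+\alpha_\perp(a)\sin^2\theta\big)^{1/2}.
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{pos}.
\begin{itemize}
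\item[(i)] The function $\gamma(m,\cdot)$ extends to a norm on $\R^3$, and $\Gamma_{k_1-k_{24}/2}\le\gamma\le\Gamma_{k_1}$.
\item[(ii)] Suppose that
\begin{equation}\label{range}
\max(1,k_{24}/k_1)\,L\le2\sqrt{k_3\beta_2}.
\end{equation}
Then $\gamma=\Gamma_{k_1}$. If in addition $L^2\le4k_1\beta_1$, this reads
\begin{equation}\label{law}
\gamma(\theta)=c_W\left(\beta_1\cos^2\theta+\beta_2\sin^2\theta-\frac{L^2\sin^2\theta\cos^2\theta}{4(k_1\sin^2\theta+k_3\cos^2\theta)}\right)^{1/2}.
\end{equation}
\item[(iii)] Assume \eqref{range}. If $L=0$ and $\beta_1=\beta_2$, then $\gamma$ is constant. Otherwise $\gamma$ has a unique minimum point $\theta_*\in[0,\frac\pi2]$, determined as follows.
\begin{itemize}
\item[(A)] If $\beta_1-\beta_2\ge L^2/(4k_1)$, the anchoring is planar: $\theta_*=\frac\pi2$.
\item[(B)] If $\beta_1-\beta_2\le-L^2/(4k_3)$, the anchoring is homeotropic: $\theta_*=0$.
\item[(C)] In the remaining case the anchoring is oblique: $0<\theta_*<\frac\pi2$ and
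\begin{equation}\label{tilt}
\beta_1-\beta_2=\frac{L^2}4\,\frac{k_1\sin^4\theta_*-k_3\cos^4\theta_*}{(k_1\sin^2\theta_*+k_3\cos^2\theta_*)^2}.
\end{equation}
\end{itemize}
\end{itemize}
\end{theorem}

Condition \eqref{range} follows from \eqref{pos} when, for example, $L_3=0$ and $k_{24}\le k_1$. If $k_1=k_3=k$, then \eqref{tilt} becomes $\cos2\theta_*=4k(\beta_2-\beta_1)/L^2$, so every angle occurs. The inequalities in (A) and (B) are invariant under the rescaling that leads to \eqref{Eeps}. They are implied by the conditions of \cite{LW} for planar and homeotropic anchoring, and the window (C) lies outside the hypotheses of that paper.

Our last theorem describes optimal droplets. Let $M(V)$ be the infimum of $E_0$ over droplets of volume $V$, and let $\gamma_*=\min_\theta\gamma(\theta)$. Let $\mathcal W_m$ be the Wulff shape
$\{x:\ x\cdot\nu\le\gamma(m,\nu)\ \text{for all }\nu\in\Sp\}$,
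dilated to volume $|B_1|$.

\begin{theorem}\label{T3}
Assume \eqref{pos}.
\begin{itemize}
\item[(i)] For every $V>0$, the value $M(V)$ is attained, and the infimum of $E_\ve$ at volume $V$ tends to $M(V)$. If $(s_\ve,n_\ve)$ have volume $V$ and $E_\ve(s_\ve,n_\ve)\to M(V)$, then after translations a subsequence converges to a minimizer of $E_0$ of volume $V$.
\end{itemize}
Now let $u_R(x)=u(Rx)$, where $u$ is any minimizer of volume $|B_R|$. The following limits hold in $L^2$, up to translations and subsequences.
\begin{itemize}
\item[(ii)] As $R\to0$, $u_R\to m1_{\mathcal W_m}$ for some $m\in\Sp$.
\item[(iii)] As $R\to\infty$, $u_R\to n1_{B_1}$, where $n$ attains
\[
\mathcal D=\inf\Big\{s_+^2\int_{B_1}K(n;\nabla n)\,dx:\ n\in H^1(B_1,\Sp),\ \gamma(n(x),x)=\gamma_*\ \text{a.e. on }\partial B_1\Big\}.
\]
Moreover $M(|B_R|)=4\pi\gamma_*R^2+\mathcal DR+o(R)$.
\end{itemize}
\end{theorem}

In case (C), the boundary condition in (iii) is the conical condition $|n\cdot x|=\cos\theta_*$. The shapes in (ii) can be read off from \eqref{Gamma}: the Wulff shape of $\Gamma_{k_1}$ is the convex hull of a one-parameter family of spheroids with axis $m$.

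If $L^2>4k_1\beta_1$, then $\Gamma_{k_1}$ is a multiple of $\sin\theta$ near $\theta=\frac\pi2$. Under \eqref{range}, small droplets therefore converge to a lens with a sharp equatorial edge. If $L^2>4k_3\beta_2$, then $\Gamma_{k_1}$ is a multiple of $\cos\theta$ near $\theta=0$, and its Wulff shape has two conical tips, as a tactoid does. In this second case \eqref{range} fails and we prove less. Theorem \ref{T2}(i) shows that $\mathcal W_m$ tends to the pointed shape as $k_{24}\to0$. We do not know whether the tips are exactly sharp for $k_{24}>0$.

The proofs rest on three steps.
\begin{itemize}
\item[(1)] For the lower bound we use the blow-up method of Fonseca-M\"uller \cite{FM1}. The director is controlled only through $s\nabla n$, so it cannot be interpolated where $s$ is small. Instead we melt the material along well chosen level sets of the director. This separates the two sides of a wall and reduces each side to \eqref{cell}. The averaging involved goes back to De Giorgi.
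\item[(2)] For the upper bound we combine the density theorem of Cortesani-Toader \cite{CT} with the same melting procedure, which restores the constraint $|n|=1$. Here we follow the pattern of Modica \cite{M} and Ambrosio-Tortorelli \cite{AT}. The double counting of walls is familiar from \cite{BCS}.
\item[(3)] To solve the cell problem we add null Lagrangians adapted to the normal $\nu$, as in the translation method for composites. The resulting bound is attained by one-dimensional profiles and by zigzags made of them.
\end{itemize}

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4 respectively. We refer to \cite{AFP} for the theory of $SBV$ functions.

\section{Proof of Theorem \ref{T1}}

\subsection{Preliminaries}

If $(s,w)$ is a pair and $f(x,w)$ is bounded and Lipschitz, then $sf(x,w)\in H^1$ and the usual chain rule bounds hold. To see this, replace $s$ by $(|s|-\delta)^+\operatorname{sgn}s$ and let $\delta\to0$. Both $\nabla s$ and $s\nabla w$ vanish a.e. on $\{s=0\}$.

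Let $P_n$ be the orthogonal projection onto $n^\perp$. We extend $Q$ to all matrices by $Q(n;p,G)=Q(n;p,P_nG)$. By \eqref{pos}, all the energy densities below are comparable to
\[
e_\ve(s,w)=\ve|\nabla s|^2+|s\nabla w|^2+\ve^{-1}W(s)
\]
for a suitable field $w$.

\begin{lemma}\label{gammabasic}
On $\Sp\times\Sp$ the function $\gamma$ is continuous and positive, and it depends only on $|m\cdot\nu|$.
\end{lemma}

\begin{proof}
The form $Q$ is invariant under orthogonal changes of frame and under $(n,G)\mapsto(-n,-G)$. This gives the last assertion. If $O$ is the smallest rotation with $Om=m'$, then
$Q(m';p,OG)\le(1+C|m-m'|)Q(m;p,G)$ whenever $G^Tm=0$.
Replacing $w$ by $Ow$ in \eqref{cell} gives continuity in $m$, and hence joint continuity. Positivity follows from $Q+W\ge c\sqrt{W(s)}\,|\nabla s|$, by integration along lines parallel to $\nu$.
\end{proof}

The next lemma changes $s$ across a level set of a function $\phi$. We call case (a) \emph{melting}.

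\begin{lemma}\label{switch}
Let $(s,w)$ be a pair in a bounded open set, let $a<b$, and let $\bar s$ be Lipschitz with values in $[0,s_+]$. Assume one of the following:
\begin{itemize}
\item[(a)] $\bar s=0$ and $\phi=f(x,w(x))$, where $f$ is locally Lipschitz with bounded gradient;
\item[(b)] $\phi$ is Lipschitz and $w=0$ on $\{\phi>a\}$.
\end{itemize}
Put $s_\tau=s+\chi\big(\frac{\phi-\tau}\ve\big)(\bar s-s)$, so that $s_\tau=s$ on $\{\phi\le\tau\}$ and $s_\tau=\bar s$ on $\{\phi\ge\tau+\ve\}$. Then for some $\tau\in(a,b)$ the pair $(s_\tau,w)$ satisfies
\[
\int_{\{\tau<\phi<\tau+\ve\}}e_\ve(s_\tau,w)\le\frac{C}{b-a}\int_{\{a<\phi<b+\ve\}}\Big(|s-\bar s|^2(1+|\nabla\phi|^2)+\ve e_\ve(s,w)+\ve e_\ve(\bar s,0)\Big),
\]
where $C$ depends only on $W$.
\end{lemma}

\begin{proof}
The function $\sqrt W$ is Lipschitz on $[0,s_+]$, and $W$ is monotone on either side of this interval. Hence
$W(s_\tau)\le W(s)+2W(\bar s)+C|s-\bar s|^2$.
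We also have $|s_\tau\nabla w|\le|s\nabla w|$ and
$|\nabla s_\tau|\le|\nabla s|+|\nabla\bar s|+\ve^{-1}|s-\bar s||\nabla\phi|$.
So $\ve e_\ve(s_\tau,w)$ is at most a constant times the integrand on the right. Each point lies in $\{\tau<\phi<\tau+\ve\}$ for a set of $\tau$ of measure at most $\ve$. Averaging over $\tau\in(a,b)$ proves the lemma.
\end{proof}

\subsection{Compactness}

Let $(s_\ve,n_\ve)$ have bounded energy and volume. Then $\int\sqrt{W(s_\ve)}|\nabla s_\ve|\le C$. By the coarea formula there are levels $t_\ve\in(\frac13s_+,\frac23s_+)$ such that the sets $A_\ve=\{s_\ve>t_\ve\}$ have bounded perimeter. The assumptions on $W$ give
\begin{equation}\label{close}
\int_{\R^3}|s_\ve-s_+1_{A_\ve}|^2\le C\int_{\R^3}W(s_\ve)\le C\ve .
\end{equation}
The maps $v_\ve=n_\ve1_{A_\ve}$ belong to $SBV$ and satisfy
\[
|\nabla v_\ve|\le C|s_\ve\nabla n_\ve|,\qquad \Hh(J_{v_\ve})\le\Hh(\partial^*A_\ve)\le C .
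\]
By Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP}, a subsequence converges in $L^2_{\rm loc}$ to some $u\in\U$, and $\nabla v_\ve\rightharpoonup\nabla u$ in $L^2$. By \eqref{close}, $(s_\ve,n_\ve)\to u$ locally.

\subsection{Lower bound estimates}

Passing to a further subsequence, we may assume that the energy densities in \eqref{Eeps} converge weakly$^*$ to a measure $\mu$. The two parts of $E_0$ are mutually singular. So Theorem \ref{T1}(i) follows once we show that
\begin{equation}\label{two}
\mu\ge s_+^2K(u;\nabla u)1_\Omega\,dx,\qquad
\mu\ge\big(\gamma(u^+,\nu_u)+\gamma(u^-,\nu_u)\big)\,\Hh\lfloor J_u .
\end{equation}

\subsubsection{The bulk term}

The sequence $z_\ve=(\sqrt\ve\nabla s_\ve,s_\ve\nabla n_\ve)$ is bounded in $L^2$. Its first component tends to zero in distributions. On $\Omega$ we have $s_\ve\to s_+$, $1_{A_\ve}\to1$ and $n_\ve\to u$ in measure. Hence $z_\ve\rightharpoonup z=(0,s_+\nabla u)$ in $L^2(\Omega)$. Denoting the associated bilinear form also by $Q$, we have
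\[
Q(n_\ve;z_\ve)\ge2Q(n_\ve;z_\ve,z)-Q(n_\ve;z).
\]
The right side converges weakly in $L^1(\Omega)$ to $Q(u;z)=s_+^2K(u;\nabla u)$. This proves the first inequality in \eqref{two}.

\subsubsection{The surface term}

\emph{Step 1: blow-up.} Let $\Theta$ be the density of $\mu$ with respect to $\Hh\lfloor J_u$. For $\Hh$-a.e. $x_0\in J_u$, the measures $r^{-2}\mu(x_0+r\,\cdot)$ converge to $\Theta(x_0)\Hh\lfloor\nu^\perp$ as $r\to0$, where $\nu=\nu_u(x_0)$. This follows from rectifiability and the Besicovitch differentiation theorem. Fix such a point, and write $\Theta$ and $u^\pm$ for the values there.

Let $D$ be a unit cube centered at $0$ with a face orthogonal to $\nu$. Put $D^\pm=D\cap\{\pm x\cdot\nu>0\}$ and $\rho=\dist(\cdot,\partial D)$. Rescaling by $r$ replaces $\ve$ by $\ve/r$ and multiplies $s\nabla n$ by $r^{-1/2}$. A diagonal argument therefore gives $\ve_j\to0$, $\lambda_j\to\infty$ and pairs $(s_j,n_j)$ in $D$ with
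\[
s_j\to s_+|u^\pm|,\qquad s_jn_j\to s_+u^\pm\qquad\text{in }L^2(D^\pm),
\]
such that the measures
\[
\mu_j=\Big(Q\big(n_j;\sqrt{\ve_j}\nabla s_j,\lambda_js_j\nabla n_j\big)+\ve_j^{-1}W(s_j)\Big)\,dx
\]
satisfy, for every small $h>0$,
\begin{equation}\label{blow}
\mu_j(D)\to\Theta,\qquad \mu_j(\{|x\cdot\nu|>h\})\to0,\qquad \limsup_j\mu_j(\{\rho<4h\})\le16\Theta h .
\end{equation}

Fix a small $\eta>0$ with $6\eta<|u^+-u^-|$. Suppose $m=u^-\ne0$, and let $Z_j=\{|n_j-m|<3\eta\}$. We will show that
\begin{equation}\label{oneside}
\gamma(m,\nu)\le(1+C\eta)\liminf_j\mu_j(Z_j).
\end{equation}
The same argument applies to $u^+$ if $u^+\neq0$, and the two sets $Z_j$ are disjoint. Adding the two inequalities and letting $\eta\to0$ then gives the second inequality in \eqref{two}.

\medskip\noindent
\emph{Step 2: isolating one side.} Apply Lemma \ref{switch}(a) to $(s_j,\lambda_jn_j)$, with $\phi=|n_j-m|$ and $(a,b)=(\eta,2\eta)$. The energy of the new transition layer is at most
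\[
\frac C\eta\int_{\{\eta<|n_j-m|<3\eta\}}\big(s_j^2+|s_j\nabla n_j|^2\big)+\frac{C\ve_j}\eta\mu_j(D).
\]
This tends to zero. Indeed, $\int_D|s_j\nabla n_j|^2\le C\lambda_j^{-2}$, and on each half cube either $s_j\to0$ or $n_j\to u^\pm$ in measure. The resulting function $\sigma_j$ vanishes outside $Z_j$, and $\sigma_j\to s_+1_{D^-}$ in $L^2(D)$.

Put $w_j=\lambda_jP_mn_j$. For pairs $(\sigma,w)$ with $w\cdot m=0$, define
\[
F_j(\sigma,w;U)=\int_U\Big(Q\big(m;\sqrt{\ve_j}\nabla\sigma,\sigma\nabla w\big)+\ve_j^{-1}W(\sigma)\Big)\,dx .
\]
If $|n-m|\le3\eta$ and $G^Tn=0$, then $Q(m;p,P_mG)\le(1+C\eta)Q(n;p,G)$. Hence, for every Borel set $U\subset D$,
\begin{equation}\label{lin}
F_j(\sigma_j,w_j;U)\le(1+C\eta)\mu_j(U\cap Z_j)+o(1).
\end{equation}

\medskip\noindent
\emph{Step 3: $w_j$ is almost constant on $D^-$.} Let $D_h=D\cap\{x\cdot\nu<-h\}$ for $0<h\le\frac14$. Fix an orthonormal basis of $m^\perp$, and subtract from each component of $w_j$ a median of that component over $D_{1/4}$. This does not affect \eqref{lin}. We claim that now
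\begin{equation}\label{meas}
w_j\to0\quad\text{in measure on }D^- .
\end{equation}
Let $\psi(s)=\int_0^s\min(\sqrt W,1)$. Let $f_j$ be a component of $w_j$ or its negative, and set $g_j=\psi(\sigma_j)\chi(f_j)$. Since $|\psi(s)|\le|s|$, it follows from \eqref{blow} and \eqref{lin} that
\[
\int_{D_h}|\nabla g_j|\le\int_{D_h}\Big(\sqrt{W(\sigma_j)}\,|\nabla\sigma_j|+|\sigma_j\nabla w_j|\Big)\to0 .
\]
The function $g_j$ vanishes on at least half of $D_{1/4}$. By the Poincar\'e inequality, $g_j\to0$ in $L^1(D_h)$. Since $\psi(\sigma_j)\to\psi(s_+)>0$ in measure on $D_h$, and $h$ is arbitrary, \eqref{meas} follows.

\medskip\noindent
\emph{Step 4: boundary values.} Fix a small $h>0$. We make three modifications inside the shell $\{\rho<4h\}$. By \eqref{blow} and \eqref{lin}, this shell carries energy at most $Ch+o(1)$.

First, apply Lemma \ref{switch}(a) to $(\sigma_j,w_j)$, with
\[
\phi=\chi(4-\rho/h)\min(|w_j|,1),\qquad (a,b)=(\tfrac14,\tfrac12).
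\]
The transition layer costs at most
\[
C(1+h^{-2})\int_{\{|w_j|>1/4\}}\sigma_j^2+C\int_{\{\rho<4h\}}|\sigma_j\nabla w_j|^2+o(1)\le Ch+o(1).
\]
Here we used \eqref{meas} on $D^-$, and $\sigma_j\to0$ on $D^+$. The new function $\sigma_j'$ still tends to $s_+1_{D^-}$. Moreover $|w_j|<1$ on $\{\sigma_j'\ne0,\ \rho\le3h\}$.

Second, replace $w_j$ by $w_j'=\chi(\rho/h-2)w_j$, which vanishes on $\{\rho\le2h\}$. The additional term in $\sigma_j'\nabla w_j'$ is bounded by $h^{-1}|\sigma'_jw_j|1_{\{\rho\le3h\}}$. It tends to zero in $L^2$ by bounded convergence.

Third, apply Lemma \ref{switch}(b) to $(\sigma_j',w_j')$, with
\[
\phi=-\rho,\qquad (a,b)=(-h,-h/2),\qquad \bar s=s_+\chi(-x\cdot\nu/\ve_j).
\]
The transition layer costs $o(1)$, because $\sigma_j'-\bar s\to0$ in $L^2$. The energy of $(\bar s,0)$ in the shell is at most $Ch$.

We have obtained a pair $(\sigma_j'',w_j')$ that equals $(\bar s,0)$ near $\partial D$ and satisfies
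\[
F_j(\sigma_j'',w_j';D)\le(1+C\eta)\mu_j(Z_j)+Ch+o(1).
\]
The rescaled pair $\big(\sigma_j''(\ve_jy),\ve_j^{-1/2}w_j'(\ve_jy)\big)$ is admissible in \eqref{cell} with $T=1/\ve_j$. Its energy divided by $T^2$ is exactly $F_j(\sigma_j'',w_j';D)$. Letting $j\to\infty$ and then $h\to0$ gives \eqref{oneside}. This proves Theorem \ref{T1}(i).

\subsection{Upper bound estimates}

By part (i) and a diagonal argument, it suffices to construct pairs that, for all small $\ve$, are arbitrarily close to $u$ and have energy at most $E_0(u)$ plus an arbitrarily small error. The volume can then be corrected by dilations with factors tending to $1$.

We may assume that $u$ has compact support. Indeed, for a.e. $r$,
\[
E_0(u1_{B_r})\le E_0(u)+C\Hh(\Omega\cap\partial B_r),
\]
and the last term tends to zero along a sequence $r\to\infty$.

\medskip\noindent
\emph{Step 1: polyhedral approximation.} We use the following form of \cite[Theorem 3.1]{CT}. Let $U$ be an open cube, and let $u\in SBV(U,\R^3)$ be bounded, with $\nabla u\in L^2$ and $\Hh(J_u)<\infty$. Then there is a uniformly bounded sequence $v_k\in SBV(U,\R^3)$ with these properties:
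\begin{itemize}
\item up to an $\Hh$-null set, $J_{v_k}$ is the intersection of $U$ with a finite union $\Sigma_k$ of closed triangles, and $v_k\in W^{1,\infty}(U\setminus\Sigma_k)$;
\item $v_k\to u$ in $L^1$ and $\nabla v_k\to\nabla u$ in $L^2$;
\item for every closed cube $U'\subset U$ and every continuous $\varphi\ge0$ with $\varphi(y,z,\nu)=\varphi(z,y,-\nu)$,
\[
\limsup_k\int_{J_{v_k}\cap U'}\varphi(v_k^+,v_k^-,\nu_{v_k})\,d\Hh\le\int_{J_u\cap U'}\varphi(u^+,u^-,\nu_u)\,d\Hh .
\]
\end{itemize}
We take
\[
\varphi(y,z,\nu)=\tilde\gamma(y,\nu)+\tilde\gamma(z,\nu),\qquad \tilde\gamma(y,\nu)=\chi(8|y|-2)\,\gamma(y/|y|,\nu),
\]
and we choose $U'$ to contain the support of $u$ in its interior. We multiply $v_k$ by a fixed cutoff supported in $U'$ and equal to $1$ on that support, and we replace $\Sigma_k$ by $\Sigma_k\cap U'$. The cutoff does not increase $\tilde\gamma$. Now $v_k$ is defined on $\R^3$, and
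\begin{equation}\label{appr1}
\limsup_k\int_{\Sigma_k}\varphi(v_k^+,v_k^-,\nu)\,d\Hh\le\Su(u).
\end{equation}
Write $\hat v_k=v_k/|v_k|$. The strong convergence of $v_k$ and $\nabla v_k$ gives
\begin{equation}\label{appr2}
s_+^2\int_{\{|v_k|>1/2\}}K(\hat v_k;\nabla\hat v_k)\to\F(u),\qquad
\int_{\{1/2<|v_k|<7/8\}}(1+|\nabla v_k|^2)\to0 .
\end{equation}

\medskip\noindent
\emph{Step 2: inserting the cells.} Fix $v=v_k$, $\Sigma=\Sigma_k$ and a small $\eta>0$. Let $d=\dist(\cdot,\Sigma)$. Away from the edges and intersection lines of the triangles, $v$ is locally Lipschitz up to each side of $\Sigma$.

We regard the two sides of $\Sigma$ as distinct. Choose finitely many disjoint closed squares $S_i$ on these sides, of total area at least $2\Hh(\Sigma)-\eta$, with the following property. In a one-sided neighborhood of $S_i$, the function $d$ is affine with gradient $-\nu_i$, and one of two alternatives holds:
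\begin{itemize}
\item $|v|<\frac12$; or
\item $|v|>\frac38$ and $|\hat v-m_i|<\eta$ for some $m_i\in\Sp$.
\end{itemize}
For each square of the second kind, choose a competitor $(s^i,w^i)$ for $\gamma(m_i,\nu_i)$ that is optimal up to $\eta$. Let $T_i$ be the side of its cube, and let $T_0\ge1$ exceed all the $T_i$.

On the open set $\{|v|>\frac14\}\setminus\Sigma$, start from the pair
$\big(s_+\chi(d/\ve-T_0),\hat v\big)$.
Above each square of the second kind, tile the plane $\{d=T_0\ve\}$ by translates of the corresponding cube, scaled by $\ve$ and centered on this plane. This covers the square up to an area $O(\ve)$. In a cube with center $x_c$, replace the pair by
\[
s=s^i\Big(\frac{x-x_c}\ve\Big),\qquad
n=\frac{\hat v+\sqrt\ve\,w^i\big(\frac{x-x_c}\ve\big)}{\big|\hat v+\sqrt\ve\,w^i\big(\frac{x-x_c}\ve\big)\big|}.
\]
The boundary condition in \eqref{cell} ensures that the result $(s,n)$ is a pair. Since $w^i$ and $\nabla\hat v$ are bounded, in such a cube we have, for small $\ve$,
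\[
|n-m_i|\le2\eta,\qquad
s\nabla n=\ve^{-1/2}\big(P_{m_i}+O(\eta)\big)(s^i\nabla w^i)\Big(\frac{x-x_c}\ve\Big)+O(1).
\]
So the energy of the cube is at most
\[
(1+C\eta)(\ve T_i)^2\big(\gamma(m_i,\nu_i)+\eta\big)+O(\ve^{5/2}).
\]

The layer $\{T_0\ve<d<(T_0+1)\ve\}$ has volume $2\ve\Hh(\Sigma)+O(\ve^2)$. Hence the part of it that lies in $\{|v|>\frac12\}$ and outside the cubes has volume at most $\eta\ve+O(\ve^2)$. The energy density there is at most $C/\ve$, with $C$ independent of $\eta$ and $v$. At all other points outside the cubes, either $s=0$ or $(s,n)=(s_+,\hat v)$.

\medskip\noindent
\emph{Step 3: melting the rest.} Apply Lemma \ref{switch}(a) with $\phi=-|v|$ and $(a,b)=(-\frac34,-\frac58)$. For small $\ve$, the new function $s_\ve$ vanishes near $\Sigma$ and on $\{|v|\le\frac12\}$. It therefore extends by zero to give a pair $(s_\ve,n_\ve)$ in $\R^3$. By Step 2,
\begin{align*}
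\limsup_{\ve\to0}E_\ve(s_\ve,n_\ve)\le{}& s_+^2\int_{\{|v|>1/2\}}K(\hat v;\nabla\hat v)+\int_\Sigma\varphi(v^+,v^-,\nu)\,d\Hh\\
&+C\int_{\{1/2<|v|<7/8\}}(1+|\nabla v|^2)+\omega(\eta),
\end{align*}
where $\omega(\eta)\to0$ as $\eta\to0$ for fixed $v$. Outside a set of measure $O(\ve)$, we have $(s_\ve,n_\ve)=(s_+,\hat v)$ on $\{|v|\ge\frac78\}$. Thus the pair is close to $u$ when $k$ is large and $\ve$ is small. Letting $\eta\to0$ and then $k\to\infty$, and using \eqref{appr1} and \eqref{appr2}, we obtain Theorem \ref{T1}(ii). \qed

\medskip
Theorem \ref{T1} and a diagonal argument show that $E_0$ is lower semicontinuous on $\U$ with respect to $L^2$ convergence. By dilation, so is $t\F+\Su$ for every $t>0$. Letting $t\to0$ and $t\to\infty$, we see that $\F$ and $\Su$ are separately lower semicontinuous along sequences of bounded energy.

\section{Proof of Theorem \ref{T2}}

Replacing $w$ by $-w$ in \eqref{cell} changes the signs of both $L_3$ and $L_4$. We may therefore assume that $L_3+L_4=L\ge0$. Choose coordinates with $m=e_3$ and $\nu=(\nu_1,0,\nu_3)$. Write $p=\nabla s$ and $G=s\nabla w$. Then
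\begin{align}
K(m;G)={}&k_1(G_{11}+G_{22})^2-2k_{24}G_{11}G_{22}+k_3(G_{13}^2+G_{23}^2)\nonumber\\
&+\big[k_2(G_{12}-G_{21})^2+2k_{24}G_{12}G_{21}\big],\label{Kcoord}
\end{align}
and the bracket is nonnegative by \eqref{pos}. The coupling terms in $Q$ are
\[
L_3p_3(G_{11}+G_{22})+L_4(p_1G_{13}+p_2G_{23}).
\]

\subsection{Lower bounds}

Let $(s,w)$ be admissible in \eqref{cell}. For $i=1,2$,
\[
p_iG_{i3}-p_3G_{ii}=\partial_is\,\partial_3(sw_i)-\partial_3s\,\partial_i(sw_i).
\]
This has integral zero, since $sw$ has compact support in $D$. So for any $a,a'\in\R$ we may replace the coupling terms, under the integral, by
\begin{equation}\label{coupling}
p_3\big((L-a)G_{11}+(L-a')G_{22}\big)+a\,p_1G_{13}+a'p_2G_{23}.
\end{equation}
We use two choices of $a'$.

\medskip\noindent
\emph{First choice.} Let $\kappa=k_1-\frac12k_{24}$, $a\in[a_0,a_1]$ and $a'=a$. The first two terms of \eqref{Kcoord} are at least $\kappa(G_{11}+G_{22})^2$. Completing squares gives
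\begin{equation}\label{reduced}
\int_DQ(m;p,G)\ge\int_D\big(\alpha_\parallel(a)p_3^2+\alpha_\perp(a)p_1^2+\alpha_\perp(a')p_2^2\big).
\end{equation}

\medskip\noindent
\emph{Second choice.} Assume \eqref{range}. Let $\kappa=k_1$ and $a\in[a_0,a_1]$. Put $\ell=1-k_{24}/k_1\in(-1,1)$, and define $a'$ by $L-a'=\ell(L-a)$. The first two terms of \eqref{Kcoord} equal
\[
k_1(G_{11}+\ell G_{22})^2+k_1(1-\ell^2)G_{22}^2 .
\]
The first term of \eqref{coupling} is $(L-a)p_3(G_{11}+\ell G_{22})$. So completing squares gives \eqref{reduced} again, now with $\kappa=k_1$. Moreover $0\le a'\le\max(1,k_{24}/k_1)L$, and hence $\alpha_\perp(a')\ge0$ by \eqref{range}.

\medskip
In both cases we can drop the last term of \eqref{reduced}. Let
$q_a(\nu)=\alpha_\parallel(a)\nu_3^2+\alpha_\perp(a)\nu_1^2$.
If $q_a(\nu)>0$, put
\[
\zeta=q_a(\nu)^{-1/2}\big(\alpha_\perp(a)\nu_1,\,0,\,\alpha_\parallel(a)\nu_3\big).
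\]
By the Cauchy-Schwarz inequality, $\alpha_\parallel(a)p_3^2+\alpha_\perp(a)p_1^2\ge(\zeta\cdot p)^2$. Let $\Psi(s)=2\int_0^s\sqrt W\,1_{[0,s_+]}$. Using the boundary values of $s$, we get
\[
\int_D\big(Q(m;p,G)+W(s)\big)\ge-\int_D\zeta\cdot\nabla\Psi(s)=c_WT^2\,\zeta\cdot\nu=c_WT^2\sqrt{q_a(\nu)} .
\]
Maximizing over $a$ gives $\gamma\ge\Gamma_{k_1-k_{24}/2}$ in general, and $\gamma\ge\Gamma_{k_1}$ under \eqref{range}.

\subsection{Upper bounds}

From now on $\kappa=k_1$. Extend $\gamma(m,\cdot)$ to $\R^3$ as a positively homogeneous function of degree one. By Section 2, the functional
\[
A\mapsto E_0(m1_A)=\int_{\partial^*A}\gamma(m,\nu_A)\,d\Hh
\]
is lower semicontinuous. Approximating a flat face by fine staircases shows that $\gamma(m,\cdot)$ is subadditive. Together with Lemma \ref{gammabasic}, this shows that it is a norm.

Next we use one-dimensional profiles. For $b=(b_1,0,0)$,
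\[
Q(m;\nu,b\otimes\nu)=\beta_1\nu_3^2+\beta_2\nu_1^2+L\nu_1\nu_3b_1+(k_1\nu_1^2+k_3\nu_3^2)b_1^2 .
\]
Choose $b_1$ to minimize this expression. The minimum is
\[
q(\nu)=\beta_1\nu_3^2+\beta_2\nu_1^2-\frac{L^2\nu_1^2\nu_3^2}{4(k_1\nu_1^2+k_3\nu_3^2)}>0 .
\]
Given $\eta>0$, take a nonincreasing Lipschitz function $\xi$, equal to $s_+$ near $-\infty$ and to $0$ near $+\infty$, with
\[
\int_\R\big(q(\nu)\xi'^2+W(\xi)\big)\le c_W\sqrt{q(\nu)}+\eta .
\]
For small $\delta>0$, set
\[
s=\xi(x\cdot\nu),\qquad w=b\log\frac{\max(s,\delta)}{s_+}.
\]
Then $(\nabla s,s\nabla w)=\xi'\,(\nu,b\otimes\nu)$ on $\{s>\delta\}$. The elastic energy per unit area of $\{s\le\delta\}$ tends to zero with $\delta$.

The field $w$ vanishes where $s=s_+$, and it can be cut off for free where $s=0$. Adjusting $(s,w)$ in a strip of unit width along the lateral faces of $D$ costs $O(T)$. Letting $T\to\infty$, and then $\delta,\eta\to0$, we find
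\begin{equation}\label{oneD}
\gamma(m,\nu)\le c_W\sqrt{q(\nu)} .
\end{equation}
By homogeneity this holds for all nonzero $\nu=(\nu_1,0,\nu_3)$.

The concave function $a\mapsto q_a(\nu)$ attains its maximum over $\R$ at
\begin{equation}\label{amax}
a(\nu)=\frac{Lk_3\nu_3^2}{k_1\nu_1^2+k_3\nu_3^2}\in[0,L],
\end{equation}
and the maximum equals $q(\nu)$. There are three cases.
\begin{itemize}
\item If $a_0\le a(\nu)\le a_1$, then \eqref{oneD} says that $\gamma\le\Gamma_{k_1}$ at $\nu$.
\item If $a(\nu)<a_0$, then $\alpha_\parallel(a_0)=0$. There is $y>|\nu_3|$ such that $\nu^\pm=(\nu_1,0,\pm y)$ satisfy $a(\nu^\pm)=a_0$. Thus $q(\nu^\pm)=\alpha_\perp(a_0)\nu_1^2=q_{a_0}(\nu)$. Since $\nu$ is a convex combination of $\nu^\pm$, convexity and \eqref{oneD} give $\gamma(m,\nu)\le c_W\sqrt{q_{a_0}(\nu)}$.
\item If $a(\nu)>a_1$, then $\alpha_\perp(a_1)=0$. The same argument with $\nu^\pm=(\pm y,0,\nu_3)$ and $a(\nu^\pm)=a_1$ gives $\gamma(m,\nu)\le c_W\sqrt{q_{a_1}(\nu)}$.
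\end{itemize}
Hence $\gamma\le\Gamma_{k_1}$ in all cases. This proves (i) and the equality in (ii). If \eqref{range} holds and $L^2\le4k_1\beta_1$, then $[a_0,a_1]=[0,L]$. Only the first case occurs, and we obtain \eqref{law}.

\subsection{The preferred angle}

Assume \eqref{range}, so that $a_1=L$. The case $L=0$ is immediate from \eqref{law}, so let $L>0$. Put $t=\cos^2\theta$. The maximum in \eqref{Gamma} is attained only at $a_t=\max(a_0,a(\nu))$, and $a(\nu)$ is strictly increasing in $t$. Therefore
\[
\frac d{dt}\frac{\gamma^2}{c_W^2}=H(a_t),\qquad
H(a)=\alpha_\parallel(a)-\alpha_\perp(a)=\beta_1-\beta_2-\frac{(L-a)^2}{4k_1}+\frac{a^2}{4k_3}.
\]
The function $H$ is strictly increasing on $[0,L]$. If $a_0>0$, then $H(a_0)=-\alpha_\perp(a_0)<0$. So $\gamma$ has a unique minimum point.

This point is $t=0$ exactly when $H(0)\ge0$, and it is $t=1$ exactly when $H(L)\le0$. These are the conditions (A) and (B). Otherwise it is the solution of $H(a(\nu))=0$, which by \eqref{amax} is \eqref{tilt}. \qed

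\section{Proof of Theorem \ref{T3}}

\subsection{Existence and convergence of optimal droplets}

Volume could escape to infinity, so we begin with a standard concentration-compactness argument.

\begin{lemma}\label{cc}
Let $(s_\ve,n_\ve)$ have bounded energy, with volumes tending to $V>0$. Along a subsequence there are at most countably many $u^i\in\U$, and points $x^i_\ve$ with $|x^i_\ve-x^l_\ve|\to\infty$ for $i\ne l$, such that $(s_\ve,n_\ve)(x^i_\ve+\cdot)\to u^i$ locally and
\[
\sum_i|\Omega^i|=V,\qquad \sum_iE_0(u^i)\le\liminf E_\ve(s_\ve,n_\ve).
\]
If some $\Omega^i$ has volume $V$, the convergence to $u^i$ holds in $L^2(\R^3)$. The same statements hold for sequences in $\U$, with $E_0$ in place of $E_\ve$.
\end{lemma}

\begin{proof}
Let $A_\ve$ be as in Section 2.2. By \eqref{close}, $|A_\ve|\to V$. List the positive volumes of the intersections of $A_\ve$ with the unit lattice cubes in decreasing order, as $b_1^\ve\ge b_2^\ve\ge\cdots$. The Sobolev inequality in each cube gives
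\[
\sum_k(b_k^\ve)^{2/3}\le C\big(\Hh(\partial^*A_\ve)+|A_\ve|\big)\le C .
\]
Thus $b_k^\ve\le Ck^{-3/2}$, and along a subsequence $\sum_k\lim_\ve b_k^\ve=V$.

Keep the indices $k$ for which the limit is positive. After a further extraction, the difference of the centers of any two of these cubes is either eventually constant or divergent. Group together the cubes that stay at bounded distance, and choose one center $x^i_\ve$ in each group. Theorem \ref{T1}(i) provides the limits $u^i$, whose volumes add up to $V$. Applied in large disjoint balls about the points $x^i_\ve$, it also gives the energy inequality.

Local convergence together with convergence of the $L^2$ norms implies global convergence. For sequences in $\U$, first approximate each term by Theorem \ref{T1}(ii).
\end{proof}

Dilation by a factor $t$ multiplies $\F$ by $t$ and $\Su$ by $t^2$. Hence
\[
M(V')\ge(V'/V)^{2/3}M(V)\qquad\text{for }V'\le V .
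\]
Also $M(V)>0$, by the isoperimetric inequality.

By Theorem \ref{T1}(ii), the upper limit of the infimum of $E_\ve$ at volume $V$ is at most $M(V)$. Apply Lemma \ref{cc} to any sequence of volume $V$ with $\limsup E_\ve\le M(V)$. We obtain
\[
M(V)\ge\liminf E_\ve(s_\ve,n_\ve)\ge\sum_iE_0(u^i)\ge M(V)\sum_i\big(|\Omega^i|/V\big)^{2/3}.
\]
Since $\sum_i|\Omega^i|=V$, exactly one $u^i$ is nonzero, and equality holds throughout. This proves (i).

\subsection{Small droplets}

The map $u_R$ minimizes $R^{-1}\F+\Su$ at volume $|B_1|$. Wulff's theorem for sets of finite perimeter \cite{FM2} states that
\[
\int_{\partial^*A}\gamma(m,\nu_A)\,d\Hh\ge c_\gamma|A|^{2/3}.
\]
Equality holds, for $|A|>0$, exactly when $A$ is a translate of a dilate of $\mathcal W_m$. By Lemma \ref{gammabasic}, $c_\gamma$ does not depend on $m$. Comparison with $m1_{\mathcal W_m}$ gives, as $R\to0$,
\[
\F(u_R)\to0,\qquad E_0(u_R)\le c_\gamma|B_1|^{2/3}.
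\]

Apply Lemma \ref{cc}. By Ambrosio's theorem, each limit satisfies $\nabla u^i=0$. So $u^i$ takes distinct constant values $m_{il}\in\Sp$ on the sets $\Omega_{il}$ of a Caccioppoli partition of $\Omega^i$; see \cite[Theorems 4.17 and 4.23]{AFP}. Each side of a wall is counted in $\Su$, and therefore
\[
c_\gamma|B_1|^{2/3}\ge\sum_i\Su(u^i)=\sum_{i,l}\int_{\partial^*\Omega_{il}}\gamma(m_{il},\nu)\,d\Hh\ge c_\gamma\sum_{i,l}|\Omega_{il}|^{2/3}.
\]
The volumes add up to $|B_1|$. Hence there is only one piece, and it is a Wulff shape. This proves (ii).

\subsection{Large droplets}

We first check that $\mathcal D<\infty$. Let $\theta$ be a minimum point of $\gamma$, and let $e$ be the unit tangent field to the meridians of $\partial B_1$. The map $x\mapsto(\cos\theta)x+(\sin\theta)e(x)$ belongs to $W^{1,p}(\partial B_1,\Sp)$ for all $p<2$, and hence to $H^{1/2}$. By the Hardt-Lin extension theorem \cite{HL}, every map in $H^{1/2}(\partial B_1,\Sp)$ is the trace of a map in $H^1(B_1,\Sp)$. So the class defining $\mathcal D$ is nonempty.

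Comparing $u_R$ with the maps in this class, extended by zero, we get
\begin{equation}\label{large}
\F(u_R)+R\big(\Su(u_R)-4\pi\gamma_*\big)\le\mathcal D .
\end{equation}
On the other hand, every $u\in\U$ of volume $|B_1|$ satisfies
\begin{equation}\label{iso}
\Su(u)\ge\gamma_*\Big(\Hh(\partial^*\Omega)+2\Hh(J_u\setminus\partial^*\Omega)\Big)\ge4\pi\gamma_* .
\end{equation}
Thus $\F(u_R)\le\mathcal D$ and $\Su(u_R)\to4\pi\gamma_*$. In particular, the perimeters of the droplets tend to $4\pi$.

Apply Lemma \ref{cc}. By lower semicontinuity of the perimeter, $\sum_i\Hh(\partial^*\Omega^i)\le4\pi$. The isoperimetric inequality then shows that there is a single nonzero limit $u$ and that its region is a unit ball. After a translation, $u_R\to u=n1_{B_1}$ in $L^2$.

By lower semicontinuity, $\Su(u)\le4\pi\gamma_*$, so equality holds in \eqref{iso}. Therefore $u$ has no jumps in $B_1$, which means that $n\in H^1(B_1,\Sp)$. It also follows that $\gamma(n(x),x)=\gamma_*$ a.e. on $\partial B_1$. Consequently
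\[
\mathcal D\le\F(u)\le\liminf\F(u_R).
\]
Together with \eqref{large} and \eqref{iso}, this shows that $n$ attains $\mathcal D$ and that the left side of \eqref{large} tends to $\mathcal D$. Finally,
\[
M(|B_R|)=R\,\F(u_R)+R^2\Su(u_R)=4\pi\gamma_*R^2+\mathcal DR+o(R).
\]
This proves (iii) and completes the proof of Theorem \ref{T3}. \qed

\end{document}
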